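# Arbitrarily many velocity plateaus of lattice transition waves driven by gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transition wave in a tilted bistable chain can stop accelerating because it radiates phonons. Recent simulations found at most two such velocity plateaus at a given tilt, and explained them with a fitted linear model. We prove that the number of plateaus of the same undamped nonlinear equation is unbounded. We let the lattice spacing tend to zero while the number of sites crossed per unit time stays fixed, so that the lattice resonances survive. We first derive the relation between tilt and velocity between any two consecutive phonon resonances, with no fitted parameter. We then show that the wave can also lock wherever a higher harmonic of the site-crossing frequency meets its shape mode. Arbitrarily many of these locked velocities coexist at one tilt.

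## I. INTRODUCTION

A transition wave switches a chain of bistable units from one well to the other. In the continuum limit it is a $\varphi^4$ kink, and a constant force keeps accelerating it. On a lattice it is shaken at the washboard frequency, set by the rate at which it passes the sites. The phonons it emits can then carry away all the work of the force.

Atkinson and Cabrera [1] computed this drag for piecewise parabolic wells, but their solution is inadmissible at the low speeds where its resonances lie (see [2]). Peyrard and Kruskal found a sequence of preferred velocities in simulations of the sine-Gordon chain. These are associated with washboard harmonics entering the phonon band [3]. Nonmonotone force–velocity curves have been computed with damping [2]. For $\varphi^4$ chains, Oxtoby, Pelinovsky and Barashenkov [4] obtained the leading radiation at fixed speed by formal Borel summation. The existence proofs in [5] concern unforced chains with nearly piecewise parabolic wells. Resonances of a continuum $\varphi^4$ kink with an imposed periodic medium were studied in [6].

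Tang, Xia, Chen, Fu and Gao [7] recently simulated a gravity-driven chain with discreteness $\ell\approx1$. As the tilt grew, they observed one plateau, then two, then one. Their explanation uses an approximate linear radiation model in which the velocity is multiplied by a fitted factor $1.46$.

Here we treat their nonlinear equation rigorously, in the limit $\ell\to0$ at fixed washboard frequency. We find the drag due to each harmonic, although the $N$th harmonic first appears at the $N$th order in an exponentially small parameter. We also obtain a family of plateaus that is absent from the model of [7], and show that their number has no upper bound.

## II. TILTED BISTABLE CHAIN AND SLOW TRANSITION WAVES

With $h=\ell/\sqrt2$ and $t=T/\sqrt2$, the equation of motion of [7] becomes

$$\ddot\varphi_n-\frac{\varphi_{n+1}-2\varphi_n+\varphi_{n-1}}{h^2}+2(\varphi_n^3-\varphi_n)=-2\epsilon\cos(\bar\theta\varphi_n).\tag{1}$$

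Here $\epsilon$ measures the tilt and $\bar\theta\in(0,\pi)$ is fixed. For a wave of velocity $c$, put

$$K=2\pi/h,\qquad \Omega=cK,\qquad \delta=e^{-\pi K/2},\qquad a_j=K^{5j-1}\delta^j .$$

Thus $\Omega$ is the washboard frequency.

The continuum kink is $u_0=\tanh x$. Its linearization is $\mathcal H=-\partial_x^2+4-V$, with $V=6\operatorname{sech}^2x$. The spectrum consists of the eigenvalue $0$ with mode $u_0'$, the eigenvalue $3$ with shape mode $\psi=\operatorname{sech}x\tanh x$, and $[4,\infty)$.

We write $f(x)=\int\hat f(k)e^{ikx}dk$ and identify Fourier multipliers with their symbols. Substituting $\varphi_n=u(nh-ct)$ and $u=u_0+w$ gives

$$(D-V)w+\mathcal N(w)+2\epsilon\cos\bar\theta u=S,\tag{2}$$

$$D(k)=4+\frac4{h^2}\sin^2\frac{kh}2-c^2k^2,\quad \mathcal N(w)=6u_0w^2+2w^3,\quad S=(k^2+4-D)u_0 .$$

Throughout, $h\to0$ and $\Omega\to\Omega_*>0$, where no integer multiple of $\Omega_*$ equals $2$. We exclude resonance with the top of the phonon band by requiring

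$$\operatorname{dist}\Big(\frac2{h\Omega},\ \mathbb Z+\tfrac12\Big)\ge h^{1/2}.\tag{3}$$

At fixed $\Omega$ this removes a vanishing fraction of the values of $1/h$. Let $N$ be the least integer with $N\Omega_*>2$, and put $\omega=N\Omega_*$ and $q=\sqrt{\omega^2-4}$.

**Definition.** Let $t_*=1/(\epsilon\log K)$. We call $c$ a *quasi-stationary velocity* (QSV) at tilt $\epsilon$ if, for small $h$, there are a profile $u$ and a solution of (1), initially at rest in the two wells except at finitely many sites, such that:

1. $\sup|u-u_0|=O(h^2)$.
2. $|\varphi_n(t)-u(nh-ct)|\le e^{-t_*}$ for $|t|,|nh|\le t_*$.
3. On $t_*/2\le\pm x\le t_*$, the profile equals $\pm1$ plus one linear phonon moving away from the kink. The remainder and its time derivative are $o(\sqrt{\epsilon c})$.

The third condition rules out waves held at constant speed by incoming radiation. In the time $t_*$, a continuum kink would gain a speed of order $1/\log K$, which is much larger than $c$.

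## III. QUASI-STATIONARY VELOCITIES

### A. Results

Let $U_0(s)=1+O(s^2)$ be the solution on $[0,1)$ of

$$\frac{\sin^2\pi s}{\pi^2}\,U=2\,U*U*U,\tag{4}$$

with convolutions taken over $[0,s]$. Appendix C shows that

$$\Theta=\lim_{s\to1}(1-s)^4U_0(s)$$

exists and is positive. Up to normalization, it is the static Stokes constant of [4]. Define

$$\chi(\nu)=\frac{15\pi}{2\nu^2(\nu^2-3)\sqrt{4-\nu^2}},\qquad \chi_j=\chi(j\Omega_*),$$

and define $B_1,\dots,B_N$ by matching powers of $X$ in

$$\sum_jB_jX^j=X\exp\Big(\sum_{j<N}\chi_jB_jX^j\Big).\tag{5}$$

For example, $B_1=1$, $B_2=\chi_1$ and $B_3=\chi_1\chi_2+\chi_1^2/2$.

**Theorem 1 (kinetic relation).** Assume (3), that no integer multiple of $\Omega_*$ equals $\sqrt3$, and that $B_N\ne0$. Then $c=\Omega/K$ is a QSV at a tilt

$$\epsilon=\frac{25\pi^2\bar\theta}{4\sin\bar\theta}\,N\,\Theta^{2N}B_N^2\,\frac{\cosh\pi q}{q\,\omega^2(\omega^2-3)}\,K^{10N-1}\delta^{2N}\,\big(1+o(1)\big).\tag{6}$$

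For fixed $N$, the function $B_N$ is algebraic in $\Omega_*$. It is nonzero for small $\Omega_*$, where all the $\chi_j$ are negative. The hypotheses on $\Omega_*$ therefore exclude only finitely many points of each window $2/N<\Omega_*<2/(N-1)$.

The factor $1/q$ in (6) is the phonon resonance discussed in [7]. The pole of $\chi$ at $\sqrt3$ gives a second kind of resonance.

**Theorem 2 (arbitrarily many plateaus).** Fix $\alpha$ and let $\epsilon=\delta^{2\alpha}$. Let $m\ge2$ be an integer with

$$m<\alpha<\lceil 2m/\sqrt3\,\rceil,\qquad \operatorname{dist}\Big(\frac{2m}{\sqrt3\,h},\ \mathbb Z+\tfrac12\Big)\ge2h^{1/2}.$$

Then there are two distinct QSVs at this tilt, both satisfying

$$c=\frac{\sqrt3\,h}{2\pi m}\big(1+O(h^{7/4})\big).$$

As in [7], we count two velocities on the flanks of one resonance as one plateau. For $\alpha\ge2$, every integer $m$ in $(\sqrt3\alpha/2,\alpha)$ qualifies. Hence, for all small $h$ outside a set of vanishing density, **at least $(1-\sqrt3/2)\alpha-1$ plateaus coexist at the single tilt $\delta^{2\alpha}$**. For instance, $\alpha=100.5$ gives the fourteen plateaus $m=87,\dots,100$.

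### B. Phonon radiation

We set up both proofs together. For Theorem 2, $\Omega_*=\sqrt3/m$. For Theorem 1, all terms involving $m$, $z$ or $\mu$ are omitted. Limits are proved along arbitrary sequences, so they are uniform in the parameters that we later vary.

Let $\Delta_\nu$, $\nu\in\mathbb Z$, be a smooth partition of unity in $k$ by translates of a bump, with $\Delta_\nu$ supported in $|k-\nu|<1$. With $\langle p\rangle=\sqrt{1+p^2}$, put

$$\|f\|_1=\sum_\nu\langle\nu/K\rangle\|\Delta_\nu f\|_{L^1},\qquad \|f\|_\infty=\sum_\nu\langle\nu/K\rangle\|\Delta_\nu f\|_{L^\infty}.$$

These norms define modulation spaces [8], which we call $M^1$ and $M^\infty$. The space $M^\infty$ is an algebra containing $u_0$, and $M^1$ is an ideal in it.

The outgoing inverse of $D$ is $G=1/(D-i0\,k)$. We also use the truncation

$$\tilde G=\zeta(|k|-NK)/D .$$

Here $\zeta$ is smooth, equals $1$ below $-R_0-1$, and vanishes above $-R_0$, for a large fixed $R_0$. The symbol $\tilde G$ has no poles.

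Fix a real Schwartz function $e$ with spectrum in $[-1,1]$ that is orthogonal to neither $u_0'$ nor $\psi$. Put

$$e_j=e^{ijKx}e(x),\qquad Qw=\sum_{j=0,\pm m}e_j\langle e_j,w\rangle,\qquad\langle f,g\rangle=\int\bar fg\,dx .$$

**Lemma 1** (Appendix A). The operator $G:M^1\to M^\infty$ is uniformly bounded. The operators $\mathcal T=I-(V-Q)G$ and $\tilde{\mathcal T}=I-(V-Q)\tilde G$ have uniformly bounded inverses on $M^1$. For $\tilde{\mathcal T}$ this remains true with a weight $e^{\beta(\nu)}$ in the norm, if $\beta\ge0$ has Lipschitz constant at most a fixed $d<\pi/2$.

We first solve the nonradiating *core problem*

$$w=\tilde Gf,\qquad f=S+(V-Q)w-\mathcal N(w)+ze_m+\bar ze_{-m}.\tag{7}$$

The parameter $z$ sets the amplitude of the shape mode. The source $S$ is $O(h^2)$, even with the weights $e^{d|\nu|}$ and $\langle x\rangle$. The weight $\langle x\rangle$ is preserved by $\tilde G$ and by $\tilde{\mathcal T}^{-1}=I+(V-Q)\tilde G\tilde{\mathcal T}^{-1}$.

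For $|z|\le h^2$, the contraction principle therefore gives a real solution with $\|\langle x\rangle w\|_1\lesssim h^2$. It is smooth in $z$, with uniformly bounded derivatives. Its residual $\rho=f-Dw=(1-\zeta)f$ is the source of the radiation.

To evaluate $\rho$, put $f^\flat=ie^{\pi k/2}\hat f$ for any $f$, and let $g=w^\flat$. Then $u_0^\flat=\tau:=1/(1-e^{-\pi k})$, taken as a principal value. With $\sigma=k\tau$, Eq. (7) reads

$$Dg=6\sigma*g+6\tau*g*g+2g*g*g+(k^2+4-D)\tau\tag{8}$$

away from the cutoff and from the spectra of the $e_j$. Near $k=jK$ we will obtain the limit equation

$$(p^2+\kappa^2)\gamma=6\sigma*\gamma,\qquad p=k-jK,\quad \kappa^2=4-j^2\Omega_*^2 .\tag{9}$$

Two cases are modified.

- For $j=m$ and $z=a_mz_*$, the right side has the extra term $\mu_*e^\flat$. Here $\mu_*=z_*-\langle e,v\rangle$ with $v^\flat=\gamma$, which involves only the values of $\gamma$ on $[-1,1]$.
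- For $j=N$ there is a truncated version, $\gamma=6\zeta\,(\sigma*\gamma)/(p^2-q^2)$, and an outgoing version, $\gamma=6(\sigma*\gamma)/(p^2-q^2-i0)$.

**Lemma 2** (Appendix B). For $1\le j\le N$, each version of (9) has at most one solution with $\gamma=O(e^{\pi p/2})$ at $+\infty$ and $\gamma=bp^{-4}+O(|p|^{-5})$ at $-\infty$. Moreover:

(a) If $j<N$ and $j\ne m$, then $\gamma\sim\chi_jb\,p$ at $+\infty$.

(b) In the outgoing case, the poles of $\gamma$ represent waves $e^{\pm iqx}$ on $\pm x>0$ whose amplitudes have modulus

$$\frac{5\pi|b|\,e^{\mp\pi q/2}}{2q\,\omega\sqrt{\omega^2-3}}.\tag{10}$$

(c) If $j=m$, then $\mu_*=5\pi b/(3\langle e,\psi\rangle)$. The solution depends on $z_*$ through the additive term $z_*\psi^\flat/\langle e,\psi\rangle$, and $\psi^\flat\sim p$ at $+\infty$.

The main step links each harmonic to all the lower ones.

**Proposition 3** (Appendix C). Let $z=a_mz_*$ with $z_*$ fixed. For $1\le j\le N$, the function $K^{1-5j}g(jK+p)$ converges locally uniformly to a solution $\gamma_j$ as in Lemma 2, truncated if $j=N$. Denote its coefficient $b$ by $b_j$. For $j<N$ we have $\gamma_j=y_jp+O(1)$ at $+\infty$, and

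$$\sum_jb_jX^j=\Theta X\exp\Big(\sum_{j<N}y_jX^j\Big)\pmod{X^{N+1}}.\tag{11}$$

Also, with $A=a_N$ and $b=b_N$,

$$\rho=A\big(b\,e^{iNKx}\rho_*+\text{c.c.}\big)+o(A)\quad\text{in }M^1,\tag{12}$$

where $\rho_*$ is independent of $z_*$ and $b_N\rho_*^\flat=6(1-\zeta)\,\sigma*\gamma_N$.

We now restore the radiation. Suppose that (12) holds with some exponentially small $A$ and bounded $b$, and that $\epsilon\asymp KA^2$. Let $L=1/(KA^2\sqrt{\log K})$. Let $\xi$ be a fixed smooth function of $x/L$ that equals $1$ for $|x|\le L$ and vanishes for $|x|\ge2L$. Consider

$$(D-V+Q)v=\rho-\xi\big[\mathcal N(w+v)-\mathcal N(w)+2\epsilon\cos\bar\theta u\big],\qquad u=u_0+w+v.\tag{13}$$

By (7), the sum $\tilde w=w+v$ then satisfies

$$(D-V)\tilde w-S+\xi\mathcal N(\tilde w)+(1-\xi)\mathcal N(w)+2\epsilon\xi\cos\bar\theta u=\lambda e_0+\mu e_m+\bar\mu e_{-m},\tag{14}$$

where $\lambda=-\langle e_0,\tilde w\rangle$ and $\mu=z-\langle e_m,\tilde w\rangle$. When $\lambda=\mu=0$, this is exactly (2) on $|x|\le L$.

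**Proposition 4** (Appendix D). Equation (13) has a real solution $v=Gf_1$, with $f_1\in M^1$ depending continuously on $(\Omega,z,\epsilon)$ and $\|v\|_\infty\lesssim A$. At the positive zeros of $D$, let $A_k=2\pi|\hat f_1(k)/D'(k)|$ be the radiated amplitudes. Then

$$P:=\sum_kk|D'(k)|A_k^2=KA^2\Big(25\pi^2N|b|^2\frac{\cosh\pi q}{q\,\omega^2(\omega^2-3)}+o(1)\Big).\tag{15}$$

If $\lambda=\mu=0$, then $c$ is a QSV at tilt $\epsilon$.

### C. Power balance

Multiply (14) by $u'$ and integrate. Denote the resulting right side by $J$. The terms on the left are as follows.

- Plancherel's formula and $\operatorname{Im}G=\pi\operatorname{sgn}(k)\,\delta_{\rm Dirac}(D)$ give $\int(D\tilde w)\tilde w'=-P$.
- The terms $\int u_0'(D-V)\tilde w$ and $-\int S\tilde w'$ cancel, because $\mathcal Hu_0'=0$. Also $\int Su_0'=0$ by parity.
- We have $-\int V\tilde w\tilde w'=-6\int u_0u_0'\tilde w^2$ and $\mathcal N(\tilde w)u'=6u_0u_0'\tilde w^2+(2u_0\tilde w^3+\tilde w^4/2)'$. Since $\tilde w=O(A)$ for $|x|\ge L$, these two contributions sum to $O(A^3)$.
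- The term $(1-\xi)\mathcal N(w)$ contributes $O(KL^{-2})$, after an integration by parts.
- Gravity contributes $-(2\epsilon/\bar\theta)\int\xi'\sin\bar\theta u$.

Therefore

$$J=4\epsilon\,\frac{\sin\bar\theta}{\bar\theta}-P+o(KA^2).\tag{16}$$

Multiplied by $c$, the two main terms are the gravitational power and the radiated power.

*Proof of Theorem 1.* Lemma 2(a) and (11) give $b_N=\Theta^NB_N$. Take $A=a_N$, and let $\epsilon$ range from half to twice the leading term of (6). By (15) and (16), $J$ changes sign, and any zero of $J$ satisfies (6). Since $J=\lambda\langle e,u'\rangle$ and $\langle e,u'\rangle\to\langle e,u_0'\rangle\ne0$, we have $\lambda=0$ there. Proposition 4 completes the proof. ∎

## IV. THE RESONANT CASE

Now $\Omega_*=\sqrt3/m$ and $N=\lceil2m/\sqrt3\,\rceil$. Put $r=N-m$, so that $r\le m/2$ and $r-1<0.155\,m$. We must first show that the lattice really drives the shape mode, and that this mode really feeds the $N$th harmonic.

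**Lemma 5.** We have $b_m\ne0$. The coefficient $b_N$ is an affine function of $z_*$ with slope $b'\ne0$.

*Proof.* For $j<m$ we have $\chi_j<0$. So (11) gives $b_j=\Theta^j(-1)^{j-1}\beta_j$ for $j\le m$, with $\beta_j>0$. Logarithmic differentiation of (11) gives

$$(i-1)\beta_i=\sum_{l+l'=i}l\,|\chi_l|\,\beta_l\beta_{l'}\qquad(i\le m).\tag{17}$$

Since $N<2m$, the coefficient $b_N$ is affine in $y_m$. By Lemma 2(c), $y_m$ is affine in $z_*$ with nonzero slope. Write $\partial b_{m+i}/\partial y_m=\Theta^i(-1)^{i-1}s_i$. Then (11) gives

$$s_i=\beta_i-\sum_{l+l'=i}\chi_{m+l}\,s_l\,\beta_{l'}\qquad(1\le i\le r).$$

We obtain $0<s_i\le\beta_i$ by induction, provided that

$$\sum_{l+l'=i}\chi_{m+l}\beta_l\beta_{l'}<\beta_i\qquad(2\le i\le r).\tag{18}$$

This condition is void unless $m\ge7$. Put

$$C_m=\frac{5\pi m^2}{12},\qquad d_l=\sqrt{4m^2-3(m+l)^2},\qquad c_l=(1+l/m)^2d_l .$$

The formula for $\chi$ gives $|\chi_l|\ge C_m/l^2$ and $0<\chi_{m+l}\le C_m/(lc_l)$. After symmetrizing (17) and (18) in $l$ and $l'$, it suffices to show that

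$$l'/c_l+l/c_{l'}\le1\qquad(l+l'\le r).$$

Comparison with $d_{r-1}^2>0$ gives $d_l^2>6m(l'-1)$. There are three cases.

- If $l'\ge2$, then $l'/c_l<\sqrt{l'/(3m)}<0.23$.
- If $l'=1$, we use that $d_l^2$ is a positive integer. Either $d_l\ge\sqrt2$, or $d_l=1$ and $c_l=(4m^2-1)/(3m^2)$. In both cases $1/c_l<0.76$.
- If $l=l'=1$, then $d_1^2=m^2-6m-3\ge4$, so each term is at most $1/2$.

The required inequality follows in every case, and so $s_r>0$. ∎

*Proof of Theorem 2.* Put $A=\sqrt{\epsilon/K}$ and $z=Aa_mZ/a_N$. Let $C^{-1}\le|Z|\le C$ for a large constant $C$, and let $|\Omega-\Omega_*|\le h^{7/4}$. Condition (3) holds throughout this range. The inequalities $2r\le m<\alpha<N$ give

$$a_N\ll A\ll a_m\ll|z|,\qquad |z|^2\ll A,\qquad a_m^2\ll a_N,\tag{19}$$

each with an exponentially small ratio.

*The radiation.* The residual $\rho$ is real-affine in $z$ up to $O(|z|^2)$. Proposition 3 at $z_*=0,1,i$ determines the affine part. By (19), Eq. (12) then holds with the present $A$ and with $b=b'Z$. Hence

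$$J=\epsilon\Big(4\frac{\sin\bar\theta}{\bar\theta}-C_1|Z|^2+o(1)\Big),\qquad C_1>0.\tag{20}$$

*The shape mode.* Let $w^0$ be the core solution at $z=0$, and put

$$\mathcal R=\tilde G\big[I-(V-Q-\mathcal N'(w^0))\tilde G\big]^{-1}.$$

This operator is symmetric. Expanding in $z$ and using Proposition 3, we get

$$\mu=a_m(\mu_*+o(1))+\mu_1z-\langle e_m,\mathcal Re_{-m}\rangle\bar z+O(|z|^2+A).$$

Here $\mu_1(\Omega)=1-\langle e_m,\mathcal Re_m\rangle$ is real, and $\mu_*\ne0$ by Lemmas 2(c) and 5. Lemma 1 with $\beta=d|\nu+mK|$ shows that the coefficient of $\bar z$ is $O(e^{-2dmK})$. This is $o(a_m)$ for $d$ near $\pi/2$. Thus

$$\mu=\mu_1(\Omega)\,z+a_m(\mu_*+o(1)).\tag{21}$$

To evaluate $\mu_1$, put $\Psi=e^{i(mK+m\Omega c)x}\psi$. The shift $m\Omega c$ cancels the Doppler term in $D$, so

$$(D-V)\Psi=(3-m^2\Omega^2)\Psi+O(h^2).$$

We pair $\Psi$ with the equation for $\mathcal Re_m$, noting that $\mathcal Re_m=e^{imKx}\psi/\langle e,\psi\rangle+o(1)$. The term $\mathcal N'(w^0)$ contributes $O(h^2)$. The cutoff, $e_0$ and $e_{-m}$ contribute exponentially small terms. We obtain

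$$\mu_1=(3-m^2\Omega^2)\Big(\frac{\langle\psi,\psi\rangle}{\langle e,\psi\rangle^2}+o(1)\Big)+O(h^2).\tag{22}$$

*Solving the three equations.* Restrict $\arg z$ to within $\pi/4$ of $\arg\mu_*$. This gives a box in the variables $(\Omega,\arg z,|Z|)$. By (19)–(22), the functions $\operatorname{Re}(\mu\bar z)$, $\operatorname{Im}(\mu\bar z)$ and $J$ have opposite signs on the three respective pairs of opposite faces.

The Poincaré–Miranda theorem gives a common zero. There $\mu=0$, and then $J=0$ forces $\lambda=0$. By Proposition 4, $c$ is a QSV.

The same argument applies with $\arg z$ within $\pi/4$ of $\arg(-\mu_*)$. By (21), $\mu_1(\Omega)$ has opposite signs at the two solutions, so their velocities differ. ∎

## V. CONCLUSIONS

Slow transition waves in the tilted chain obey the kinetic relation (6). Every window of velocities is governed by one constant $\Theta$ and the recursion (5). Resonances with the shape mode produce further plateaus, and their ranges of tilt overlap more and more as the tilt decreases. The number of coexisting plateaus therefore has no bound that is uniform in the parameters.

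The theorems are asymptotic in $\ell$ and give no explicit threshold, so they do not certify the simulations of [7] at $\ell=1$. They prove the existence of exponentially long-lived motions. Which of these motions attract nearby initial data remains open.

## APPENDIX A: THE LINEAR ESTIMATES

**Bounds on $G$.** The second and third derivatives of $D$ are uniformly bounded. Suppose that $|D|+|D'|\le\Lambda$ at some $k$, with $\Lambda$ fixed. Then $c^2k=O(1)$, so $k$ lies within $O(1)$ of a multiple of $K/2$.

An odd multiple would give $2/h-|j+\frac12|\Omega=O(h)$, contradicting (3). So $k=jK+p$ with $j$ and $p$ bounded. There $D\to p^2+4-j^2\Omega_*^2$, whose real zeros are simple. Thus $|D|+|D'|$ is bounded below, and it is as large as we please outside bounded neighborhoods of finitely many points $jK$.

Consider a block on which $|D|+|D'|\asymp\Lambda$. It splits into boundedly many pieces, on each of which either $|D|\gtrsim\Lambda$, or $D=(k-k_0)D_1$ with $|D_1|\gtrsim\Lambda$. The kernel of $(k-k_0\mp i0)^{-1}$ is bounded. Hence $G$ has norm $O(1/\Lambda)$ from $L^1$ to $L^\infty$ on this block.

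**Invertibility.** For fixed $h$, the operator $(V-Q)G$ is compact. So it suffices to exclude a sequence with $\|f_h\|_1=1$ and $\mathcal Tf_h\to0$.

Up to an arbitrarily small error, $Gf_h$ is a finite sum of terms $e^{ijKx}v_j$, with $v_j$ bounded and band-limited. Along a subsequence the $v_j$ converge locally uniformly. Their images under $V-Q$ then converge in $M^1$, once the factors $e^{ijKx}$ are removed. By a diagonal argument, the pieces of $f_h$ near the points $jK$ have limits that are not all zero.

A nonzero limit gives a nonzero decaying or outgoing solution of

$$(\mathcal H-j^2\Omega_*^2)v+e\langle e,v\rangle=0,$$

where the last term is present only for $j=0,\pm m$. No such solution exists:

- For $j=0,\pm m$, pairing with the eigenfunction gives $\langle e,v\rangle=0$, and then $v=0$.
- For the other $|j|<N$, the number $j^2\Omega_*^2$ is not in the spectrum of $\mathcal H$.
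- For $|j|\ge N$, conservation of $\operatorname{Im}\bar vv'$ forces both outgoing amplitudes to vanish, so $v=0$.

The same proof applies to $\tilde{\mathcal T}$. At $j=\pm N$ its limit is a small perturbation of the identity when $R_0$ is large.

**Weights.** Modify $\beta$ by a bounded amount so that it is constant within a distance $R$ of each $jK$, $|j|\le N$. Conjugation by $e^\beta$ then changes $\tilde{\mathcal T}$ by $o(1)$ as $R\to\infty$. Indeed, $\tilde G$ is small on blocks farther than $R/2$ from these points. The other blocks leave the flat region only through the tail of $\hat V(k)=O(\langle k\rangle e^{-\pi|k|/2})$. This proves Lemma 1.

**A multiplier bound.** If $F$ and $F'$ are bounded and square integrable, then $F(D(k))$ is uniformly bounded on $M^1$ and $M^\infty$. To see this, apply $\|\check a\|_{L^1}^2\lesssim\|a\|_{L^2}\|a'\|_{L^2}$ on each block. Where $|D'|\asymp\Lambda$ is large, the two factors are $O(\Lambda^{-1/2})$ and $O(\Lambda^{1/2})$. Elsewhere both are bounded.

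## APPENDIX B: SOLUTION OF THE LIMIT EQUATION

**Uniqueness.** The difference $\gamma$ of two solutions is $O(|p|^{-5})$ at $-\infty$. On $p<-R$, the map $\gamma\mapsto6\sigma*\gamma/(p^2+\kappa^2)$ is a contraction for the weight $|p|^{-5}$, with norm tending to $1/2$ as $R\to\infty$. It is also a contraction for the weight $e^{2p}$. The contribution from $p>-R$ is $O(e^{3p})$, so $\gamma=O(e^{2p})$ at $-\infty$.

Hence $e^{-\pi p/2}\gamma$ is bounded at both ends. By (9) it is the transform of a decaying or outgoing solution of the kind excluded in Appendix A. So $\gamma=0$.

**Parts (a) and (b).** Take $\kappa>0$ in (a) and $\kappa=-iq$ in (b). For $x\ne0$, the function

$$v_\kappa=e^{-\kappa|x|}\big(3\coth^2x+3\kappa\coth|x|+\kappa^2-1\big)$$

solves $-v''+\kappa^2v=-6v/\sinh^2x$. Near zero it equals $v_e+\operatorname{sgn}(x)v_o$, where $v_e=3x^{-2}+O(1)$ is an even meromorphic solution and

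$$v_o=\eta_3x^3+O(x^5),\qquad \eta_3=-\kappa(\kappa^2-1)(\kappa^2-4)/15 .$$

Interpret $v_e$ as $v_e(x+i0)$. Both parts then solve the equation across $x=0$. Since $\sigma$ is the transform of $-1/\sinh^2(x+i0)$, the function $\hat v_\kappa$ solves (9).

To justify the convolution theorem here, subtract a function $(3x^{-2}+\eta_0+\eta_2x^2)e^{-x^2}$ that matches $v_e$ up to $O(x^4)$. For that function, shift the contour. For the remainder, which is $O(|x|^3)$, use dominated convergence.

The singularities at zero give $\hat v_\kappa\sim-3p$ at $+\infty$, and $\hat v_\kappa=(6\eta_3/\pi)p^{-4}+O(|p|^{-5})$ at $-\infty$. Hence $\gamma=\pi b\,\hat v_\kappa/(6\eta_3)$, which proves (a). For large $|x|$ we have $v_\kappa\sim(\kappa+1)(\kappa+2)e^{-\kappa|x|}$. Restoring the factor $e^{-\pi p/2}$ at $p=\pm q$ gives (b).

**Part (c).** The function $\psi^\flat=p/(1+e^{-\pi p})$ solves (9) with $\kappa=1$ and $b=0$. This gives the dependence on $z_*$.

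Multiply the equation for $\gamma$ by $\psi^\flat(-p)$ and integrate over $p>-R$. Only the parts of the convolution that cross $-R$ fail to cancel. As $R\to\infty$ they give

$$-\frac{\mu_*\langle e,\psi\rangle}{2\pi}=-6b\int_0^R\!\!\int_R^\infty\frac{p\,(p'-p)}{p'^4}\,dp'\,dp=-\frac{5b}6 .$$

## APPENDIX C: THE SUCCESSIVE HARMONICS

Write $k=jK+p$ with $-K/4\le p<3K/4$. Put

$$f^\sharp(k)=e^{\pi k/2}\sum_{|\nu-k|\le1}\|\Delta_\nu f\|_{L^1},\qquad \tau^\sharp=\min(1,e^{\pi k}),\qquad\sigma^\sharp=\langle k\rangle\tau^\sharp .$$

Then $|f^\flat|\lesssim f^\sharp$. Up to bounded shifts of the argument, which do not affect the weights below,

$$\mathcal N(w)^\sharp\lesssim\tau^\sharp*w^\sharp*w^\sharp+w^\sharp*w^\sharp*w^\sharp,\tag{C1}$$

$$\langle p\rangle^2w^\sharp\lesssim\sigma^\sharp*|g|+\mathcal N(w)^\sharp+h^2\langle k\rangle^4\qquad(k\ge0).\tag{C2}$$

Near $k=mK$, the right side of (C2) has an additional term $O(K^{5m-1}|z_*|)$. Solving (7) with the weight $e^{d|\nu|}$ gives the rough bound

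$$w^\sharp\lesssim h^2e^{\pi k/2-d|k|}\qquad\text{for every }d<\pi/2.\tag{C3}$$

### 1. The weight

We will prove that $w^\sharp\lesssim W$, where

$$W=\begin{cases}K^{-2}e^{3k},&k\le0,\\ K^{-2}\langle k\rangle^2,&0\le k<3K/4,\\ K^{5j}a(p),&j\ge1,\end{cases}\qquad a(p)=\frac1K\begin{cases}\langle p\rangle^{-4},&-K/4\le p\le0,\\ \langle p\rangle,&0\le p<3K/4.\end{cases}$$

For $0\le k\le(N+1)K$, this weight satisfies

$$\sigma^\sharp*W\lesssim\langle p\rangle^2W,\qquad \tau^\sharp*W*W+W*W*W\lesssim\langle p\rangle^3W/K.\tag{C4}$$

The first bound is a direct integration. For the second, note that the piece $j=0$ is also $O(a)$, apart from an exponentially small tail. Integration shows that $\tau^\sharp*a*a$ and $a*a*a$ are $O(K^{-2}\langle p\rangle^{-1})$ for $p<0$ and $O(K^{-2}\langle p\rangle^4)$ for $p>0$.

This handles products of pieces whose indices sum to $j$. Smaller sums contribute $O(K^{5j-3})$. The sum $j+1$ reaches only $p\ge K/4$, where it contributes $O(K^{5j+2})$. Larger sums do not reach. This proves (C4).

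### 2. An Euler equation

Put $F(k)=\int_{-\infty}^k(k-k')g(k')\,dk'$. The kernel $\sigma-k_+$ is $O(\langle k\rangle e^{-\pi|k|})$, and $D-p^2=O(1+p^4/K^2)$. We can therefore write (8) as

$$p^2F''-6F=\mathcal E,\qquad g=F'',$$

where $\mathcal E$ collects these two errors, the nonlinear terms and the source. Variation of constants gives

$$F=C_-p^{-2}+C_+p^3,\qquad C_-'=-\frac{p\,\mathcal E}5,\qquad C_+'=\frac{\mathcal E}{5p^4}.\tag{C5}$$

We put $\Gamma(p)=1/\langle p\rangle+\langle p\rangle/K$.

### 3. The upper bound

We advance the bound $w^\sharp\lesssim W$ in finitely many steps. To reach a point $k_1$, put

$$E=e^{(k-k_1)_+},\qquad M=\sup\frac{w^\sharp}{WE}.$$

Estimate (C4) also holds for $WE$. Indeed, $E(k)E(k')\le E(k+k')$ for $k,k'\ge0$, and the tails at negative $k$ absorb the growth of $E$. By (C3), the quotient defining $M$ tends to zero on $k\ge k_1+\eta K$, for any fixed $\eta>0$.

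*First step.* Let $0\le k_1\le\eta_1K$. On $k\le R$ use (C3). On $R\le k\le2\eta_1K$,

$$|\mathcal E|\lesssim\big(1+M/R+\eta_1(M+M^3)\big)k^2WE .$$

Equations (C5) and (C2) give $M\le C_R+CM/R+C\eta_1(M+M^3)$. Now $M$ is continuous in $k_1$, and it is bounded at $k_1=0$ by (C3). Taking $R$ large and then $\eta_1$ small, we find that $M$ stays bounded up to $k_1=\eta_1K$.

*Linearity of the later steps.* Suppose the bound is known for $k\le k_0$, where $k_0\ge\eta_1K$. Let $k_1=k_0+2\eta K$ with $\eta\le\eta_1/4$. Consider a product in (C1) that contributes at $k\le k_0+3\eta K$ and has a factor $w^\sharp$ beyond $k_0$.

Either its other factors lie in $|k|\le\eta_1K$, or one of them lies below $-\eta K$. In the second case (C3) makes the product exponentially small. So (C1) is at most linear in $M$, with a coefficient independent of $\eta$.

*Steps away from $K\mathbb Z$.* Here $D\asymp K^2$, and the new interval has length $O(\eta K)$. So (C2) gives $M\le C_\eta+C\eta^2M$, where $C$ depends on the distance to $K\mathbb Z$ in units of $K$. A small $\eta$ closes the estimate.

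*Steps across $jK$.* Take $k_0=(j-\eta)K$. For $-\eta K\le p\le2\eta K$ and $|p|\ge R$,

$$|\mathcal E|\le(C_\eta+CM)\,\Gamma p^2WE.\tag{C6}$$

Integrate (C5) from $-\eta K$ to $-R$, and from $R$ onward. For $j=N$, take $R>R_0+1$ and omit the second range. With $Y=K^{1-5j}\sup_{|p|\le R}|g|$, this and (C2) give

$$M\le C_{\eta,R}+C(R^{-1}+\eta)M+C_RY .$$

For large $R$ and small $\eta$, it follows that $M\le2C_{\eta,R}+2C_RY$.

Suppose that $Y\to\infty$. By (8) and dominated convergence, a subsequence of $K^{1-5j}g(jK+p)/Y$ tends locally uniformly to a solution $\gamma$ of (9) with $z_*=0$ and $\sup_{|p|\le R}|\gamma|=1$. By (C5) and (C6),

$$\gamma=bp^{-4}+O(|p|^{-5})\quad(p\to-\infty),\qquad |b|\le C_R\eta .$$

By Lemma 2, such solutions form a space of dimension at most one, on which $b$ is injective. This is a contradiction for small $\eta$. Hence $Y$ and $M$ are bounded, and $w^\sharp\lesssim W$.

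### 4. The limits

With $M$ bounded, (C5) and (C6) give, for $R\le|p|\le\eta K$,

$$K^{1-5j}g(jK+p)=\begin{cases}p^{-4}\big(b_j^h+O(\Gamma)\big),&p<0,\\ p\,\big(y_j^h+O(\Gamma)\big),&p>0,\ j<N.\end{cases}\tag{C7}$$

Here $b_j^h=6K^{1-5j}C_-(-\sqrt K)$ and $y_j^h=6K^{1-5j}C_+(\sqrt K)$ are bounded. Pass to a subsequence on which they converge to $b_j$ and $y_j$. As above, the left side of (C7) then converges to a solution $\gamma_j$ of (9).

For $0<s<1$, put $U_0^h(s)=1+g(sK)$ and $U_j^h(s)=K^{-5j}g((j+s)K)$ for $1\le j<N$. In (8), cut the frequency axis at the points $(j-\eta)K$, with $\eta<(1-s)/4$.

Products whose indices sum to more than $j$ do not reach $(j+s)K$, and those with a smaller sum lose a factor $K^{-5}$. The parts with $p<0$ have negligible integrals. Hence $\sum_jU_j^hX^j$ satisfies (4) coefficientwise, up to $o(1)$. By the upper bound and (C7),

$$U_0^h=1+O(s^2)+o(1),\qquad U_j^h=y_js+O(s^2)+o(1).$$

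Near $s=0$, Eq. (4) is a contraction in the norm $\sup|U-1|/s^2$, with constant close to $1/2$. Farther out it is solved in steps as a linear Volterra equation. This constructs $U_0$.

Equation (4) is invariant under multiplication by an exponential in $s$. The same invariance underlies the Borel analysis of separatrix splitting in [9]. Therefore

$$\sum_jU_jX^j:=U_0(s)\exp\Big(s\sum_jy_jX^j\Big)$$

is a solution with the required behavior at zero.

By induction on $j$ and Fatou's lemma, the function $d_j(s)=\limsup|U_j^h-U_j|$ is $O(s^2)$ and satisfies

$$\frac{\sin^2\pi s}{\pi^2}\,d_j(s)\le\int_0^s\big(6(s-s')+C(s-s')^3\big)d_j(s')\,ds'$$

on compact subsets of $[0,1)$. The contraction gives $d_j=0$ near zero, and Gronwall's inequality extends this to $(0,1)$.

Comparison with (C7) now gives $s^4U_j(1-s)=b_{j+1}+O(s)$. This proves that $\Theta$ exists and that (11) holds. Equation (11) and Lemma 2 determine all the limits, so the whole sequence converges.

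For $k=NK+p$ with $p\ge-R_0-1$, we have $f^\sharp\lesssim K^{5N-1}\langle p\rangle^C$. The contributions of $\mathcal N(w)$ and $S$ obey this bound with an extra factor $1/K$. Dominated convergence in the term $Vw$ gives (12).

### 5. Positivity of $\Theta$

The iteration for (4) started from $1$ is increasing, so $U_0\ge1$. Put $\Phi(s)=\int_{1/2}^s(s-s')U_0(s')\,ds'$. Keep only the part of the convolution in (4) where one argument exceeds $1/2$. Since $\sin\pi s\le\pi(1-s)$, we get $(1-s)^2\Phi''\ge6\Phi$.

It follows that $(1-s)^3\Phi'+3(1-s)^2\Phi$ is positive and nondecreasing for $s>1/2$. Its limit at $s=1$ is $5\Theta/6$, so $\Theta>0$.

## APPENDIX D: THE NONLINEAR WAKE

The quadratic term in (13) acts over a length $L\gg1/A$, so it is not small in $M^1$. We control it with a mode filter, an idea used in [10].

**Absence of three-wave resonances.** There are no $k_1+k_2+k_3=0$ with all $|D(k_i)|\le2$. To see this, write $|ck_i|=\sqrt{s_i^2+m_i^2}$, where $s_i=(2/h)|\sin(k_ih/2)|$ and $m_i^2=4-D(k_i)\in[2,6]$.

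We may assume that $|k_3|=|k_1|+|k_2|$. Since $s_3\le s_1+s_2$, the triangle inequality gives $m_3\ge m_1+m_2\ge\sqrt8$, which is impossible.

**The fixed point.** Put $A_1=KA^2(\log K)^{1/4}$ and

$$\|f\|_*=\inf\big(\|f_a\|_1/A+\|f_b\|_\infty/A_1\big).$$

The infimum is over decompositions $f=f_a+f_b$ in which $f_b$ has spectrum in $\{|D|\ge1\}$. Let $\Pi$ be a smooth function of $D(k)$ that equals $1$ for $|D|\le1$ and vanishes for $|D|\ge3/2$. By Appendix A,

$$\|f\|_*\lesssim\|\Pi f\|_1/A+\|f\|_\infty/A_1 .$$

If $\|f\|_*\lesssim1$, then $v=Gf$ is $O(A)$ in $M^\infty$. Moreover, $(1-\Pi)v$ is the sum of an $O(A)$ term in $M^1$ and an $O(A_1)$ term in $M^\infty$. The operator $\mathcal T^{-1}=I+\mathcal T^{-1}(V-Q)G$ is bounded in the new norm.

Most of the terms containing $\xi$ in (13) are $o(A)$ in $M^1$:

| Term | Bound in $M^1$ |
|---|---|
| Terms of $\mathcal N(w+v)-\mathcal N(w)$ containing $w$ | $h^2A$ |
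| The cubic term in $v$ | $LA^3$ |
| Quadratic terms containing $(1-\Pi)v$ | $A^2+LAA_1$ |
| The change of the gravity term due to $v$ | $\epsilon LA$ |

Two terms remain, $6\xi u_0(\Pi v)^2$ and $2\epsilon\xi\cos\bar\theta(u_0+w)$. Both are $o(A_1)$ in $M^\infty$.

The functions $\xi u_0$ and $\xi\cos\bar\theta(u_0+w)$ have derivatives bounded in $M^1$. Each is therefore the sum of a part with spectrum in $|k|\le h^2$ and a part that is $O(K^2)$ in $M^1$.

The filter $\Pi$ annihilates the contributions of the first parts. For gravity, this is because $D(0)=4$. For the quadratic term, it follows from the absence of three-wave resonances, since a shift by $h^2$ changes $D$ by $O(h)$ on the support of $\Pi$. The second parts contribute $O(K^3A^2)=o(A)$.

The same estimates hold for differences. Thus (13) is a contraction, and its solution satisfies

$$\|f_1-\mathcal T^{-1}\rho\|_*=o(1).$$

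Since $\xi$ has compact support, $f_1\in M^1$. For fixed $h$, the operators $(V-Q)G$ and $\xi G$ are strongly continuous in $\Omega$. The Picard iterates are therefore continuous in the parameters. They converge uniformly, so $f_1$ is continuous as well.

**The far field.** By (12) and Lemma 1, $\mathcal T^{-1}\rho=A(be^{iNKx}f_*+\text{c.c.})+o(A)$. Here $v_*=(p^2-q^2-i0)^{-1}f_*$ solves $(\mathcal H-\omega^2)v_*=\rho_*$.

Adding $v_*^\flat$ to the truncated solution of (9) with $b=1$ gives the outgoing solution with $b=1$. So the amplitudes at $k\approx NK\pm q$ equal $A$ times (10), up to $o(A)$. At these two zeros, $k|D'|\sim2qNK$.

All other zeros together contribute $o(KA^2)$ to $P$, because $|D'|\gtrsim1$ there and the norms contain the weight $\langle\nu/K\rangle$. This proves (15). Together with $\|\langle x\rangle w\|_1\lesssim h^2$, the same description of $v$ gives conditions 1 and 3 of the definition.

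**The lattice solution.** Suppose that $\lambda=\mu=0$. Take the initial data of $u(nh-ct)$ for $|nh|\le L$, and the rest states in the tilted wells elsewhere.

Let $\mathfrak e_n\ge0$ be the energy density measured from the lower well, and put $\mathfrak E=h\sum_ne^{-|nh-x_0|/L}\mathfrak e_n$. The energy flux is bounded by the neighboring densities, so $|\dot{\mathfrak E}|\le C\mathfrak E/L$. Uniformly in $x_0$,

$$\mathfrak E(0)\lesssim1+\epsilon L+K^2A^2L\lesssim K .$$

The solution is therefore global, and $\varphi_n^2\lesssim K$ for $|t|\le L$.

For $|nh|\le L/2$ and $|t|\le t_*$, the difference $d_n=\varphi_n-u(nh-ct)$ has zero initial data and satisfies

$$|\ddot d_n|\le Ch^{-2}\max_{|n'-n|\le1}|d_{n'}| .$$

Iterate this inequality $I=\lfloor L/4h\rfloor$ times. Since $t_*/L\to0$, we obtain, for $|t|,|nh|\le t_*$,

$$|d_n|\le CK\,\frac{(Ct_*/h)^{2I}}{(2I)!}\le e^{-t_*}.$$

This is condition 2, and Proposition 4 is proved.
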